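\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bE{\mathbb E}
\newcommand\bP{\mathbb P}
\newcommand\bR{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}

\title{The independence number of a random quantum graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

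\begin{document}
\maketitle

\begin{abstract}
The independence number of a quantum graph $\cS\le M_n$ is the largest dimension of a subspace on which every member of $\cS$ compresses to a scalar, that is, of a quantum code for the corresponding noise. We determine it exactly for the random quantum graphs $QG(n,d)$ of Chirvasitu and Wasilewski. With probability tending to $1$, uniformly over all $d$ above an absolute constant, it is the largest $k$ satisfying $d(k^2-1)\le 2k(n-k)$. In particular it equals $\lfloor 2n/(d+2)\rfloor$ when $d(d+2)\le 2n$.

This is a quantum counterpart to the theorems of Bollob\'as--Erd\H{o}s, Matula and Frieze on independent sets in random graphs, and it gives the exact threshold for quantum error correction against random errors. Unlike rigidity, the conclusion fails on a non-empty open set of quantum graphs. The proof plants a code without disturbing the degree matrix, bounds the resulting second moment up to the threshold, and ends with a zero-one law on Gaussian space.
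\end{abstract}

\noindent{\em Key words: anticlique; Jacobi ensemble; joint numerical range; operator system; quantum code; random quantum graph; second moment method}

\medskip
\noindent MSC 2020: 05C80; 47L25; 60B20; 81P73; 15A60

\tableofcontents

\section*{Introduction}

Quantum graphs on matrix algebras arose in zero-error communication \cite{DSW} and in the theory of quantum relations \cite{Wea12}. They now have Ramsey and Tur\'an problems of their own \cite{Wea17,Wea19} and a growing stock of invariants, for which \cite{SN,Spi} are recent sources. The study of \emph{random} quantum graphs has centered on symmetry. A typical one has no non-trivial automorphisms \cite{CW} and no quantum automorphisms either \cite{CSW}, in parallel with the asymmetry theorem of Erd\H{o}s and R\'enyi \cite{ER}. We take up another of the first questions one asks about a random graph: how large is its largest independent set?

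The objects involved are as follows.

\begin{definition}
A \emph{quantum graph} on $M_n$ is an operator system $\cS\le M_n$, i.e.\ a self-adjoint subspace containing $1$. As in \cite{CSW}, it is an \emph{operator $d$-system} if $\dim\cS=d+1$, and a property is \emph{generic} if it holds on a non-empty real-Zariski-open set of these. For $1\le d\le n^2-1$ the \emph{random quantum graph} of \cite{CW} is
\[
QG(n,d):=\spn\{1,A_1,\dots,A_d\},\qquad A_i\text{ independent GUE matrices}.
\]
It is uniformly distributed among the operator $d$-systems.
\end{definition}

\begin{definition}[\cite{Wea17}]
A \emph{$k$-anticlique} of $\cS$ is an orthogonal projection $P$ of rank $k$ with $P\cS P=\bC P$. The \emph{independence number} $\alpha(\cS)$ is the largest $k$ for which one exists.
\end{definition}

If $\cS$ is the confusability graph of a channel, its anticliques are the quantum codes of that channel \cite{KL}, so $\log\alpha(\cS)$ is the one-shot zero-error quantum capacity. In matrix analysis, $\alpha(QG(n,d))\ge k$ says that the \emph{joint rank-$k$ numerical range} of $A_1,\dots,A_d$ is non-empty \cite{LP}.

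A rank-$k$ projection depends on $2k(n-k)$ real parameters, and each $A_i$ imposes $k^2-1$ real equations on it. Counting parameters thus suggests the quantities
\begin{align*}
\delta(n,d,k)&:=2k(n-k)-d(k^2-1),\\
\kappa(n,d)&:=\max\{k\ :\ \delta(n,d,k)\ge0\}=\left\lfloor\frac{n+\sqrt{n^2+d(d+2)}}{d+2}\right\rfloor .
\end{align*}
Since $\delta=k(2n-(d+2)k)+d$, we have $\kappa(n,d)=\lfloor 2n/(d+2)\rfloor$ whenever $d(d+2)\le 2n$. Our aim is to show that this count is exact. The results it is modeled on are
\begin{itemize}[wide]
\item the concentration of the independence number of a dense random graph on two values \cite{BE,Mat}, and its asymptotic determination in the sparse case \cite{Fri};
\item the exactness of parameter counts for isotropic subspaces of generic alternating forms \cite{BGH} and for linear spaces on generic complete intersections \cite{DM}, over algebraically closed fields. See \cite{BCGQS,CXY} for this circle of ideas as a linear version of graph theory.
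\end{itemize}

For operator systems the published existence results are much weaker than the count. The construction of Knill, Laflamme and Viola \cite{KLV}, refined in \cite{LP} and \cite[Theorem 2.10]{Wea19}, gives an anticlique of rank of order $n/d^2$ in every operator $d$-system. We know of no earlier treatment of the random case.

There is also an obstruction. For $d<n$, the span of $d+1$ projections of nearly equal rank adding up to $1$ has $\alpha\le\lceil n/(d+1)\rceil$ \cite[Proposition 2.1]{Wea19}, about half of $\kappa(n,d)$. Having a $k$-anticlique is a closed condition, so all nearby operator systems obey the same bound. The equality $\alpha=\kappa$ is therefore not generic in general. It cannot come from intersection theory, nor from one example combined with Zariski openness, which is how rigidity is proved in \cite{CW,CSW}. It nevertheless holds with high probability.

\begin{theorem}\label{th:main}
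There is an absolute constant $C$ such that for all $n\ge2$ and $1\le d\le n^2-1$:
\begin{enumerate}[(1)]
\item a generic operator $d$-system $\cS\le M_n$ has $\alpha(\cS)\le\kappa(n,d)$;
\item $\bP\big(\alpha(QG(n,d))=\kappa(n,d)\big)\ge 1-C/d$.
\end{enumerate}
\end{theorem}

This settles the problem whenever $d\to\infty$, at any rate. The formula persists for bounded $d$.

\begin{theorem}\label{th:fixed}
There is an absolute constant $d_0$ such that
\[
\lim_{n\to\infty}\ \min_{d_0\le d\le n^2-1}\ \bP\big(\alpha(QG(n,d))=\kappa(n,d)\big)=1 .
\]
In particular, for every fixed $d\ge d_0$ we have $\alpha(QG(n,d))=\lfloor 2n/(d+2)\rfloor$ with probability tending to $1$.
\end{theorem}

So for $k\ge2$ and $d\ge d_0$, the probability that $d$ random Hermitian errors admit a $k$-dimensional code jumps from $1-o(1)$ to $0$ exactly as $d$ passes $2k(n-k)/(k^2-1)$. For a qubit the threshold is $4(n-2)/3$. The classical picture is different: in random regular graphs of large fixed degree, the counting bound overestimates the independence number by a positive proportion \cite{DSS}.

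Some lower bound on $d$ is needed, since $\alpha(QG(n,1))=\lceil n/2\rceil$ almost surely \cite{CKZ}. We have not made $d_0$ explicit, and the finitely many smaller values of $d$ are not decided here.

Section \ref{se:plant} constructs a distribution on quantum graphs with a planted anticlique and expresses its distance from $QG(n,d)$ as an integral over pairs of projections. This use of the second moment is familiar from spiked matrix models \cite{PWBM}; see \cite{Sub} for a second-moment analysis of random polynomial systems on a sphere. Section \ref{se:int} estimates the integral, partly by an integration by parts akin to the loop equations of \cite{Joh}. Section \ref{se:rand} deduces the theorems, with a zero-one law taking the place of small subgraph conditioning \cite{RW}.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

\section{Planted anticliques}\label{se:plant}

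This section and the next concern a triple $(n,d,k)$ with $k\ge2$ and
\begin{equation}\label{eq:standing}
\frac1d\le\rho:=\frac{k}{n-k}\le\frac3d .
\end{equation}
We assume $d$ larger than a suitable absolute constant, so that $\rho$ is small and $n$ is large. Note that $dk\le 3n$ and $n\le(d+1)k$.

Equip the space $M_{n,sa}$ of Hermitian matrices with the inner product $\langle X\mid Y\rangle=\Tr XY$. The law of $d$ independent GUE matrices is, up to scale, the standard Gaussian measure $\gamma$ on
\[
M_{n,sa}^d\cong\bR^N,\qquad N:=dn^2 .
\]
Let $\cA\subseteq M_{n,sa}^d$ be the closed cone of tuples for which $\spn\{1,A_1,\dots,A_d\}$ has a $k$-anticlique.

\begin{definition}
For a rank-$k$ projection $P$ let $g_P:=P-\rho(1-P)$, a traceless matrix. Define self-adjoint contractions of $M_{n,sa}$ by
\[
\Xi_PX:=g_PXg_P,\qquad \Theta_PX:=g_PXg_P-\frac{\Tr(PX)}{k}P .
\]
For $0<\theta\le1$, the \emph{planted measure} $\nu_\theta$ is the law of the following tuple: choose $P$ uniformly, then choose $A_1,\dots,A_d$ independent centered Gaussian with covariance $1-\theta\Theta_P$.
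\end{definition}

The operator $\Theta_P$ is the identity on the traceless matrices supported on $P$, and its other eigenvalues are $0$, $-\rho$ and $\rho^2$. Under $\nu_1$ each $PA_iP$ is thus a multiple of $P$, so $\nu_1(\cA)=1$. Moreover, $\nu_\theta$ is the law of
\begin{equation}\label{eq:ou}
\sqrt\theta\,A+\sqrt{1-\theta}\,A',\qquad A\sim\nu_1,\quad A'\sim\gamma\text{ independent}.
\end{equation}

\begin{remark}
Simply erasing the blocks $PA_iP$ would give $\bE A_i^2=n-kP$, and the \emph{degree matrix} of \cite{CW,CSW}, essentially $\sum_iA_i^2$, would carry information about $P$. The choice of $g_P$ compensates in the other blocks: under $\nu_1$, given $P$, we have $\bE A_i^2=n+P/k$.
\end{remark}

From now on $P,P'$ are independent uniform projections of rank $k$, and
\[
\cD(z):=\det(1-z\Theta_P\Theta_{P'}),\qquad \cD:=\cD(1).
\]

\begin{lemma}\label{le:second}
For $\theta<1$ the measure $\nu_\theta$ has a density $L_\theta$ with respect to $\gamma$, and
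\[
\|L_\theta\|^2_{L^2(\gamma)}=\bE\,\cD(\theta^2)^{-d/2},\qquad
\cD(\theta^2)\ge\max\big\{(1-\theta)^{n^2},\ \theta^{n^2}\cD\big\}.
\]
\end{lemma}
\begin{proof}
The covariances $K=1-\theta\Theta_P$ and $K'=1-\theta\Theta_{P'}$ have spectrum in $(0,2)$. The product of the two corresponding densities, taken relative to the standard Gaussian measure on $M_{n,sa}$, has integral
\[
\big(\det K\,\det K'\,\det(K^{-1}+K'^{-1}-1)\big)^{-1/2}=\det(K+K'-KK')^{-1/2}=\cD(\theta^2)^{-1/2}.
\]
Take $d$th powers and average over $P,P'$. For the inequality, every eigenvalue $\zeta$ of $\Theta_P\Theta_{P'}$ has $|\zeta|\le1$, and hence $|1-\theta^2\zeta|\ge\max\{1-\theta,\ \theta|1-\zeta|\}$.
\end{proof}

We will estimate $\cD$ through the principal angles between $P$ and $P'$. Almost surely there is an orthogonal decomposition $\bC^n=V_0\oplus V_1\oplus\dots\oplus V_k$ with the following properties. Both projections vanish on $V_0$. For $1\le a\le k$ the space $V_a$ is a plane, on which they project onto unit vectors $e_a,e_a'$ with $\langle e_a\mid e'_a\rangle=\sqrt{t_a}\in(0,1)$. The $t_a$ form a Jacobi ensemble \cite{Col}, with density
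\begin{equation}\label{eq:jacobi}
\frac1Z\,\Delta(t)^2\prod_a(1-t_a)^{n-2k}\quad\text{on }[0,1]^k,\qquad \Delta(t):=\prod_{a<b}(t_a-t_b).
\end{equation}
Write $g=g_P$ and $g'=g_{P'}$, and set
\[
\bar t:=\frac1k\sum_at_a,\qquad h:=gg',\qquad p_m:=\Tr h^m,\qquad \cE:=\sum_{m\ge1}\frac{p_m^2}{m}.
\]
On $V_0$ the operator $h$ is the scalar $\rho^2$. On $V_a$ its eigenvalues are $\lambda_\pm(t_a)$, where
\begin{equation}\label{eq:roots}
\lambda_+(t)+\lambda_-(t)=(1+\rho)^2t-2\rho,\qquad \lambda_+(t)\lambda_-(t)=\rho^2 .
\end{equation}
In particular the $p_m$ are real.

\begin{lemma}\label{le:eig}
Let $t_*:=4\rho/(1+\rho)^2$. Then $|\lambda_\pm(t)|=\rho$ for $t\le t_*$, while $0<\lambda_-(t)<\rho<\lambda_+(t)\le t$ for $t>t_*$. Furthermore
\[
p_1=(1+\rho)^2k\Big(\bar t-\frac kn\Big),\qquad
p_m\ge\sum_{t_a>t_*}\lambda_+(t_a)^m-2k\rho^m,\qquad
|p_m|\le\sum_at_a^m+3k\rho^m .
\]
\end{lemma}
\begin{proof}
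The dichotomy is given by the sign of the discriminant in \eqref{eq:roots}. The bound $\lambda_+\le t$ follows from $(1-\lambda_+)(1-\lambda_-)=(1+\rho)^2(1-t)$. The remaining claims come from summing powers of the eigenvalues, using $(n-k)\rho=k$ and $0\le(n-2k)\rho^{2m}\le k\rho^m$.
\end{proof}

\begin{proposition}\label{pr:det}
Almost surely
\begin{equation}\label{eq:det1}
\cD^{-1}\le e^{C\rho^2+\cE}
\end{equation}
and
\begin{equation}\label{eq:det2}
\cD^{-1}\le e^{C\rho k^2}\prod_{a,b}(1-t_at_b)^{-1}\prod_a(1-t_a^2)^{1/k}.
\end{equation}
\end{proposition}
\begin{proof}
We have $\Xi_P\Xi_{P'}X=hXh^*$. The $m$th power of this operator has trace $p_m^2$, and its spectral radius is less than $1$. Hence $\det(1-\Xi_P\Xi_{P'})=e^{-\cE}$.

To pass from $\Xi$ to $\Theta$, let $\Sigma$ be conjugation by the self-adjoint unitary that exchanges each $e_a$ with $e'_a$ and fixes $V_0$. Then $\Theta_{P'}=\Sigma\Theta_P\Sigma$, so
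\[
1-\Theta_P\Theta_{P'}=(1-\Theta_P\Sigma)(1+\Theta_P\Sigma),
\]
and likewise for $\Xi$. The unit vector $v:=P/\sqrt k$ is fixed by $\Xi_P$, and $\Theta_P=(1-|v\rangle\langle v|)\Xi_P$. The formula for the determinant of a rank-one perturbation gives
\[
\frac{\det(1\pm\Theta_P\Sigma)}{\det(1\pm\Xi_P\Sigma)}=\big\langle v\mid(1\pm\Xi_P\Sigma)^{-1}v\big\rangle=\frac1k\sum_af_\pm(t_a).
\]
The second equality holds because $\Xi_P\Sigma$ preserves the Hermitian matrices supported on each $V_a$. Here $f_\pm(t_a)>0$ is the same ratio of determinants computed on the single plane $V_a$, with the same $\rho$ and with the projection onto $e_a$ in place of $v$.

On a single plane the analogue of $\Theta_P$ has rank $3$ and norm $\rho$, so the analogue of $\cD$ is at least $(1-\rho^2)^3$. The analogue of $\det(1-\Xi_P\Xi_{P'})$ is $(1-\rho^2)^2q(t_a)$, where
\[
q(t):=(1-\lambda_+^2)(1-\lambda_-^2)=(1+\rho)^2(1-t)\big((1-\rho)^2+(1+\rho)^2t\big).
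\]
Thus $f_+f_-\ge(1-\rho^2)/q$, and the inequality of the means yields
\[
\cD\ge(1-\rho^2)\,e^{-\cE}\prod_aq(t_a)^{-1/k}.
\]
Now \eqref{eq:det1} follows from $q=(1+\rho^2)^2-(\lambda_++\lambda_-)^2\le(1+\rho^2)^2$. For \eqref{eq:det2} use $q(t)\le(1+\rho)^4(1-t^2)$ together with the following consequence of Lemma \ref{le:eig}:
\[
\cE\le\sum_m\frac1m\Big(\sum_at_a^m\Big)^2+C\rho k^2=-\sum_{a,b}\log(1-t_at_b)+C\rho k^2.\qedhere
\]
\end{proof}

\section{The overlap integral}\label{se:int}

The next estimate is the core of the argument. We allow a real exponent $s$ slightly below $d$ in order to reach the boundary case $\delta=0$ later.

\begin{theorem}\label{th:int}
If $d/2\le s\le d$ and $\delta(n,s,k)\ge N^{-3}$, then $\bE\,\cD^{-s/2}\le1+C/d$.
\end{theorem}

We split the expectation according to whether the overlap $\bar t$ exceeds
\[
\eta:=1/200 .
\]
The parameter count enters only for large overlaps, in Proposition \ref{pr:large}, where it makes the integral converge. The balancing of the degree matrix is what controls small overlaps, in Proposition \ref{pr:small}.

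\subsection{Large overlaps}

\begin{proposition}\label{pr:large}
Under the hypotheses of Theorem \ref{th:int}, $\bE\big[\cD^{-s/2}\,\mathbf 1_{\bar t>\eta}\big]\le e^{-cdk^2}$.
\end{proposition}
\begin{proof}
The matrix $\big((1-t_at_b)^{-1}\big)_{a,b}$ is positive semidefinite. Cauchy's determinant formula and Hadamard's inequality give
\[
\Delta(t)^2\prod_{a,b}(1-t_at_b)^{-1}=\det\big((1-t_at_b)^{-1}\big)_{a,b}\le\prod_a(1-t_a^2)^{-1}.
\]
Also $\prod_{a,b}(1-t_at_b)\ge\prod_a(1-t_a^2)^k$, because $(1-t_at_b)^2\ge(1-t_a^2)(1-t_b^2)$. In \eqref{eq:det2}, raised to the power $s/2$, apply the first inequality to one power of the double product and the second to the remaining $s/2-1$. As $s\rho\le3$, this gives
\[
\cD^{-s/2}\Delta(t)^2\le e^{Ck^2}\prod_a(1-t_a^2)^{-\ell},\qquad \ell:=1+\Big(\frac s2-1\Big)k-\frac s{2k}.
\]
Writing $\delta_s:=\delta(n,s,k)$, we have
\[
n-2k-\ell=\frac{\delta_s}{2k}-1\qquad\text{and}\qquad \ell\ge\frac{sk}4\ge\frac{dk}8 .
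\]
Since $1+t\ge2^t$ on $[0,1]$, the density \eqref{eq:jacobi} yields
\[
\bE\big[\cD^{-s/2}\mathbf 1_{\bar t>\eta}\big]\le\frac{e^{Ck^2}}Z\,2^{-\eta dk^2/8}\int_{[0,1]^k}\prod_a(1-t_a)^{\frac{\delta_s}{2k}-1}dt
=\frac{e^{Ck^2}}Z\,2^{-\eta dk^2/8}\Big(\frac{2k}{\delta_s}\Big)^k .
\]
The last factor is at most $(2kN^3)^k\le d^{Ck^2}$.

To bound $Z$ from below, confine each $t_a$ to $[(2a-1)\rho/2k,\ a\rho/k]$. On this box $(1-t_a)^{n-2k}\ge e^{-2k}$ and $|t_a-t_b|\ge|a-b|\rho/2k$. Since $(a-1)!\,(k-a)!\ge(ck)^{k-1}$, it follows that $Z\ge(c\rho)^{k^2}\ge d^{-Ck^2}$. Altogether the expectation is at most $\big(d^{C}2^{-\eta d/8}\big)^{k^2}$, and $d$ is large.
\end{proof}

\subsection{Small overlaps}

Fix $P$ and let $P'$ vary. For $H\in M_{n,sa}$ let $\partial_H$ be the derivative along the flow $P'\mapsto e^{i\tau H}P'e^{-i\tau H}$. With $H$ running over an orthonormal basis, put
\[
\Lambda f:=\frac12\sum_H\partial_H^2f,\qquad \Gamma(f,f'):=\frac12\sum_H\partial_Hf\,\partial_Hf'.
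\]
The law of $P'$ is invariant under these flows, so for smooth $f,f'$
\begin{equation}\label{eq:ibp}
\bE[f\,\Lambda f']=-\bE\,\Gamma(f,f').
\end{equation}
Define
\[
u_m(t):=\sum_{j=0}^{m-1}\lambda_+(t)^{m-1-j}\lambda_-(t)^j,\qquad w(t):=(1+\rho)^4t(1-t),
\]
and define $o_j$ recursively by $o_0:=0$ and $o_j:=(1-\rho)p_j+\rho\,o_{j-1}$.

\begin{lemma}\label{le:formulas}
For $m,l\ge1$,
\begin{align}
\Gamma(p_m,p_l)&=ml\sum_aw(t_a)u_m(t_a)u_l(t_a),\label{eq:gamma}\\
\frac1m\Lambda p_m&=-np_m-\sum_{j=1}^{m-1}p_jp_{m-j}+\sum_{j=0}^{m-1}o_jo_{m-1-j}.\label{eq:lambda}
\end{align}
\end{lemma}
\begin{proof}
From $\partial_Hg'=i[H,g']$ we get $\partial_Hp_m=m\Tr(HY_m)$ with $Y_m:=i(h^{*m}-h^m)$. Hence $\Gamma(p_m,p_l)=\frac{ml}2\Tr(Y_mY_l)$. The operator $Y_m$ vanishes on $V_0$, and on $V_a$ it equals $u_m(t_a)Y_1$ by the Cayley--Hamilton theorem. Finally $Y_1=i(1+\rho)^2[P',P]$, whose square has trace $2w(t_a)$ on $V_a$. This proves \eqref{eq:gamma}.

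Both $g$ and $g'$ are traceless and satisfy $x^2=(1-\rho)x+\rho$. By induction, $\Tr(h^jg)=\Tr(g'h^j)=o_j$. Next,
\[
\partial_Hh^m=i\sum_{j=0}^{m-1}\big(h^jg\,H\,g'h^{m-1-j}-h^{j+1}Hh^{m-1-j}\big),
\]
and $\sum_H\Tr(HXHY)=\Tr X\,\Tr Y$ for all matrices $X,Y$. So $\sum_H\Tr(H\,\partial_Hh^m)$ is $i$ times the right-hand side of \eqref{eq:lambda}. Replacing $h$ by $h^*$ gives the complex conjugate. Since $\partial_H^2p_m=m\Tr(H\,\partial_HY_m)$, \eqref{eq:lambda} follows.
\end{proof}

For $1/2\le r<1$ consider the smooth functions
\[
\cE_r:=\sum_{m\ge1}\frac{r^mp_m^2}m\quad\le\quad\cF_r:=\sum_{m\ge1}r^mp_m^2 .
\]

\begin{lemma}\label{le:pointwise}
The following inequalities hold pointwise.
\begin{enumerate}[(1)]
\item $\Gamma(\cE_r,\cE_r)\le8k\bar t\,\cF_r$.
\item $\Lambda\cE_r\le-\frac54n\cF_r+Ck\rho$.
\item $\Gamma(\bar t,\cE_r)\ge0$ wherever $\bar t\ge\eta$.
\end{enumerate}
\end{lemma}
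\begin{proof}
(1) The sequence $(u_m(t))_m$ is a convolution of two geometric sequences. By Young's inequality and Lemma \ref{le:eig},
\[
w(t)\sum_mu_m(t)^2\le\frac{(1+\rho)^4\,t(1-t)}{(1-\rho)^2\,(1-\max\{t,\rho\}^2)}\le2t .
\]
Then \eqref{eq:gamma} and the Cauchy--Schwarz inequality give
\[
\Gamma(\cE_r,\cE_r)=4\sum_aw(t_a)\Big(\sum_mr^mp_mu_m(t_a)\Big)^2\le8\cF_r\sum_at_a .
\]

(2) We have
\[
\Lambda\cE_r=2\sum_m\frac{r^mp_m\Lambda p_m}m+2\cR,\qquad \cR:=\sum_aw(t_a)\sum_mm\,r^mu_m(t_a)^2 .
\]
Let $\chi(z):=\sum_{m\ge1}p_mz^m$, so that $\sum_jo_jz^j=(1-\rho)\chi(z)/(1-\rho z)$. Let $z$ run over the eigenvalues of $rh$, with multiplicity. Then $r^mp_m=\sum_zz^m$, and \eqref{eq:lambda} becomes
\begin{align*}
\sum_m\frac{r^mp_m\Lambda p_m}m&=-n\cF_r-\sum_z\chi(z)^2\Big(1-\frac{(1-\rho)^2z}{(1-\rho z)^2}\Big)\\
&=-n\cF_r-\sum_z\chi(z)^2\,\frac{(1-z)(1-\rho^2z)}{(1-\rho z)^2}.
\end{align*}
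The summands with $z\in[0,1]$ are non-negative. There are at most $2k$ others, all with $|z|=r\rho$. For those, the fraction has modulus at most $2$, and $|\chi(z)|^2\le2\rho^2\cF_r$ by Cauchy--Schwarz. Therefore
\begin{equation}\label{eq:drift}
2\sum_m\frac{r^mp_m\Lambda p_m}m\le(-2n+16k\rho^2)\cF_r\le-\frac74n\cF_r .
\end{equation}

It remains to bound $\cR$. If $t_a\le1/2$ then $|u_m(t_a)|\le m2^{1-m}$, so the index $a$ contributes at most $Ct_a$. If $t_a>1/2$ then $\lambda:=\lambda_+(t_a)\ge1/3$, and we have $u_m(t_a)\le6\lambda^m$ and $w(t_a)\le2(1-\lambda)\le2(1-r\lambda^2)$. Such an index contributes at most
\[
72(1-r\lambda^2)\sum_mm(r\lambda^2)^m=72\sum_mr^m\lambda^{2m}.
\]
The number $y_m:=\sum_{t_a>1/2}\lambda_+(t_a)^m$ is at most $p_m+2k\rho^m$. So either $y_m\le4k\rho^m$ or $y_m\le2p_m$, and in both cases
\[
\sum_{t_a>1/2}\lambda_+(t_a)^{2m}\le\min\{y_m,y_m^2\}\le4p_m^2+4k\rho^m .
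\]
Since $\sum_at_a\le k\rho+|p_1|$, we conclude that $\cR\le C(\cF_r+k\rho+|p_1|)$. Now $C|p_1|\le np_1^2/16+C'/n$ for an absolute $C'$, while $p_1^2\le2\cF_r$ and $1/n\le k\rho$. As $n$ is large, $2\cR\le n\cF_r/2+Ck\rho$. Together with \eqref{eq:drift} this proves (2).

(3) The overlap $\bar t$ is an increasing affine function of $p_1$, and
\[
\Gamma(p_1,\cE_r)=2\sum_aw(t_a)\sum_mr^mp_mu_m(t_a).
\]
If $\bar t\ge\eta$ then $p_1u_1=p_1\ge\eta k/2$. Let $m\ge2$. For $t_a>t_*$ we have $0\le u_m(t_a)\le m$ and $p_m\ge-2k\rho^m$. For $t_a\le t_*$ we have $|u_m(t_a)|\le m\rho^{m-1}$ and $|p_m|\le4k$. Either way $p_mu_m(t_a)\ge-4km\rho^{m-1}$, so each inner sum is at least $rk(\eta/2-C\rho)>0$.
\end{proof}

\begin{proposition}\label{pr:small}
We have
\[
\bE\big[e^{d\cE}\,\mathbf 1_{\bar t\le\eta}\big]\le e^{C/d}\qquad\text{and}\qquad \bE\Big[\mathbf 1_{\bar t\le\eta}\sum_mp_m^2\Big]\le C .
\]
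\end{proposition}
\begin{proof}
Let $\psi$ be smooth and non-increasing, equal to $1$ on $[0,\eta]$ and to $0$ on $[2\eta,1]$. For $0\le s\le d$ put $f_s:=\psi(\bar t)e^{s\cE_r}$. By \eqref{eq:ibp} and part (3) of Lemma \ref{le:pointwise},
\[
\bE\big[f_s\big(\Lambda\cE_r+s\Gamma(\cE_r,\cE_r)\big)\big]=-\bE\big[\psi'(\bar t)e^{s\cE_r}\Gamma(\bar t,\cE_r)\big]\ge0 .
\]
On the support of $f_s$, part (1) gives $s\Gamma(\cE_r,\cE_r)\le16\eta dk\cF_r\le n\cF_r/4$. With part (2) we obtain $n\bE[f_s\cF_r]\le Ck\rho\,\bE f_s$. Since $k/n\le\rho$,
\[
\frac{d}{ds}\bE f_s=\bE[f_s\cE_r]\le\bE[f_s\cF_r]\le C\rho^2\,\bE f_s .
\]
Hence $\bE f_d\le e^{Cd\rho^2}\le e^{C/d}$ and $\bE[f_0\cF_r]\le C\rho^2$. Let $r\uparrow1$ and apply monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:int}]
By \eqref{eq:det1} we have $\cD^{-s/2}\le e^{C/d}e^{d\cE}$. Apply Proposition \ref{pr:small} on $\{\bar t\le\eta\}$ and Proposition \ref{pr:large} on its complement.
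\end{proof}

\section{Random operator systems}\label{se:rand}

We first note that \eqref{eq:standing} costs nothing. Suppose $k\ge2$ and $\delta(n,d,k)\ge0$. A corner of a GUE matrix is again GUE, and an anticlique of the corner is an anticlique of the whole. When looking for a $k$-anticlique we may therefore replace $n$ by the least integer with $\delta(n,d,k)\ge0$. Then $0\le\delta<2k$, so
\begin{equation}\label{eq:minimal}
\frac d2\Big(k-\frac1k\Big)\le n-k<\frac{dk}2+1 ,
\end{equation}
and this implies \eqref{eq:standing} for $d\ge2$.

When $\delta=0$ the anticliques are typically isolated, and we will use $\nu_\theta$ with $\theta$ very close to $1$. The next lemma converts the resulting approximate anticliques into exact ones.

\begin{lemma}\label{le:tube}
In any orthonormal coordinates on $\bR^N$, and for $\varepsilon>0$,
\[
\gamma\big(\cA+[-\varepsilon,\varepsilon]^N\big)\le\gamma(\cA)+\varepsilon NR,\qquad R:=3\cdot5^{3N}.
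\]
\end{lemma}
\begin{proof}
Thicken $\cA$ one coordinate at a time. Membership in $\cA$ means that there is an $n\times k$ matrix $W$ with $W^*W=1$ and all $W^*A_iW$ scalar. An increment $x\in[-\varepsilon,\varepsilon]$ can be described by an equation $x^2+y^2=\varepsilon^2$. At every stage, then, the intersection of the current set with a line is the projection of a real algebraic set defined by equations of degree at most $3$ in at most $3N+1$ variables.

By Milnor's bound \cite{Mil}, such a set in $m$ variables has at most $3\cdot5^{m-1}$ connected components. The intersection thus consists of at most $R$ intervals. Thickening them by $\varepsilon$ adds at most $\varepsilon R$ to their Gaussian measure, and Fubini's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) The pairs consisting of a rank-$k$ projection $P$ and a tuple with all $PA_iP\in\bR P$ form a real algebraic manifold of dimension
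\[
2k(n-k)+d(n^2-k^2+1)=N+\delta(n,d,k).
\]
Its image in $M_{n,sa}^d$ is $\cA$, which is therefore null if $\delta<0$. The operator $d$-systems with a $k$-anticlique then form a semialgebraic set of measure zero, and such a set lies in a proper algebraic subset. Take $k=\kappa(n,d)+1$.

(2) We may assume that $d$ is large, that $k:=\kappa(n,d)\ge2$, and that \eqref{eq:minimal} holds. Choose
\[
\varepsilon:=\frac1{dNR},\qquad 1-\theta:=\frac{\varepsilon^2}{dN},\qquad \beta:=N^{-3},
\]
and let $\cA':=\cA+[-\varepsilon,\varepsilon]^N$. Since $\cA$ is a cone carrying $\nu_1$, \eqref{eq:ou} and Chebyshev's inequality give $\nu_\theta(\cA')\ge1-1/d$.

Interpolating between the two lower bounds in Lemma \ref{le:second},
\[
\|L_\theta\|_2^2\le(1-\theta)^{-\beta N/2}\,\theta^{-N/2}\ \bE\,\cD^{-s/2},\qquad s:=(1-\beta)d .
\]
The first two factors are at most $1+C/d$, because $\log\frac1{1-\theta}\le CN$ and $N(1-\theta)\le1/d$. So is the third, by Theorem \ref{th:int}, because $\delta(n,s,k)\ge\beta d(k^2-1)\ge N^{-3}$. By the Cauchy--Schwarz inequality,
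\[
(1-1/d)^2\le\nu_\theta(\cA')^2\le\gamma(\cA')\,\|L_\theta\|_2^2\le(1+C/d)\,\gamma(\cA').
\]
Lemma \ref{le:tube} now gives $\gamma(\cA)\ge1-C/d$. Combine this with (1).
\end{proof}

\subsection{Bounded degree}

For fixed $d$ the second moment stays bounded but does not tend to $1$. We make up for this with a zero-one law, whose proof uses the Gaussian rotation of Maurey and Pisier \cite{Pis}. For a square-integrable function $L$ on a Gaussian space, $L^{>D}$ denotes its component orthogonal to the polynomials of degree at most $D$.

\begin{lemma}\label{le:01}
Let $L_1,L_2,\dots$ be real functions of mean $1$ on finite-dimensional standard Gaussian spaces, bounded in $L^2$. Suppose that for some $K<\infty$ and $b<1$,
\[
\limsup_j\|L_j^{>D}\|_2^2\le Kb^D\quad\text{for all }D .
\]
Then $\bP(L_j=0)\to0$.
\end{lemma}
\begin{proof}
Let $A,A'$ be independent standard Gaussian vectors and put
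\[
f_j(\phi):=L_j(A\cos\phi+A'\sin\phi),
\]
a random element of $L^2(\bR/2\pi\mathbb Z)$. Polynomials of degree at most $D$ become trigonometric polynomials of degree at most $D$ under this substitution. Hence
\[
\bE\|f_j\|^2=\|L_j\|_2^2,\qquad \bE\sum_{|l|>D}|\hat f_j(l)|^2\le\|L_j^{>D}\|_2^2 .
\]
The laws of the $f_j$ are therefore tight, and it suffices to treat a subsequence converging in law to some $f$. The limit satisfies $\bE\sum_{|l|>D}|\hat f(l)|^2\le Kb^D$ for all $D$, so it is almost surely real-analytic. Thus $f$ either vanishes identically, with some probability $\pi_0$, or has finitely many zeros.

Let $\phi$ be uniform and independent of everything else. The pair $(f_j(\phi),f_j(\phi+\pi/2))$ consists of two independent copies of $L_j$. By Skorokhod's representation theorem it converges in law to $(f(\phi),f(\phi+\pi/2))$, whose coordinates are consequently independent. They have mean $1$, by the $L^2$ bound. Each coordinate vanishes with probability $\pi_0$, and both vanish together with probability $\pi_0$. So $\pi_0=\pi_0^2$, and the mean rules out $\pi_0=1$. Finally $\limsup_j\bP(L_j=0)\le\bP(f(\phi)=0)=0$.
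\end{proof}

To verify the hypothesis we use two known limit theorems. Let $n\to\infty$ with $\rho\to\rho_\infty\in(0,1)$.
\begin{itemize}[wide]
\item The norm $\|PP'\|^2$ converges in probability to $4\rho_\infty/(1+\rho_\infty)^2$ \cite{Col}.
\item The matrices $g$ and $g'$ are asymptotically free of second order \cite{MSS}. They are traceless with $\Tr g^2=n\rho$, so the variables $p_m-\bE p_m$ converge jointly in moments to independent centered Gaussians $\xi_m$ of variance $m\rho_\infty^{2m}$.
\end{itemize}
Taking expectations in \eqref{eq:lambda} shows by induction on $m$ that $\bE p_m=O_m(1/n)$, so the $p_m$ themselves converge in moments to the $\xi_m$.

\begin{proof}[Proof of Theorem \ref{th:fixed}]
By Theorem \ref{th:main} it is enough to fix one sufficiently large $d$ and show that $\gamma(\cA)\to1$ as $k\to\infty$, with $n$ as in \eqref{eq:minimal}. Then $\rho\to\rho_\infty=2/d$. For $k>d$ the integer $\delta=k(2n-(d+2)k)+d$ is non-zero, so $\delta\ge1$ and Theorem \ref{th:int} applies with $s=d$.

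By Lemma \ref{le:second} the $L_\theta$ remain bounded in $L^2$ as $\theta\uparrow1$. Hence $\nu_1$ has a density $L$ with $\|L\|_2^2\le1+C/d$, and $L$ vanishes almost everywhere outside $\cA$. It suffices to show that every subsequence has a further subsequence to which Lemma \ref{le:01} applies.

Let $L^{[j]}$ be the degree-$j$ Hermite component of $L$. By \eqref{eq:ou}, $L_\theta$ is the Ornstein--Uhlenbeck transform $\sum_j\theta^{j/2}L^{[j]}$. So the odd components vanish, and
\begin{equation}\label{eq:hermite}
\sum_j\|L^{[2j]}\|_2^2\,z^j=\bE\,\cD(z)^{-d/2}\qquad(0\le z\le1),
\end{equation}
the case $z=1$ following by dominated convergence from Lemma \ref{le:second}.

The operators $\Theta_P\Theta_{P'}$ and $\Xi_P\Xi_{P'}$ have norm at most $\|h\|^2\le1$, and their difference has rank at most $2$. Comparing the traces of their powers,
\[
\cD(z)^{-d/2}=\exp\Big(\frac d2\sum_{m\ge1}\frac{(p_m^2+b_m)z^m}m\Big),\qquad |b_m|\le4m\|h\|^{2m}.
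\]
We have $\|h\|\le\|PP'\|+3\rho$, and $d$ is large. With probability tending to $1$, therefore, $\|h\|\le1/2$ and $\bar t\le\|PP'\|^2\le\eta$. Pass to a subsequence along which $(p_m,b_m)_m$ converges in law to $(\xi_m,\beta_m)_m$. Then $|\beta_m|\le4m\,4^{-m}$, and the random function
\[
X(z):=\exp\Big(\frac d2\sum_{m\ge1}\frac{(\xi_m^2+\beta_m)z^m}m\Big)
\]
satisfies
\[
\bE\max_{|z|=2}|X(z)|\le e^{2d}\prod_{m\ge1}\big(1-d\,(8/d^2)^m\big)^{-1/2}=:K<\infty .
\]
The Taylor coefficients $a_j$ of $\bE X(z)$ thus obey $|a_j|\le K2^{-j}$.

Each Taylor coefficient of $\cD(z)^{-d/2}$ is a fixed polynomial in finitely many $p_m$ and $b_m$, and these have bounded moments. So \eqref{eq:hermite} gives
\begin{equation}\label{eq:coeff}
\|L^{[2j]}\|_2^2\to a_j\quad\text{for every }j .
\end{equation}

We check that no mass escapes to high degrees. The tails $\sum_{m>J}(p_m^2+|b_m|)/m$ are small in probability for large $J$, uniformly in large $n$, by the second bound of Proposition \ref{pr:small} and the bound on $b_m$. Hence $\cD^{-d/2}\to X(1)$ in law. Moreover, $\cD^{-d/2}\mathbf 1_{\bar t\le\eta}$ is bounded in $L^2$, by \eqref{eq:det1} and the first bound of Proposition \ref{pr:small}. The remainder $\cD^{-d/2}\mathbf 1_{\bar t>\eta}$ tends to $0$ in $L^1$, by Proposition \ref{pr:large}. It follows that
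\[
\|L\|_2^2=\bE\,\cD^{-d/2}\to\bE X(1)=\sum_ja_j .
\]
Together with \eqref{eq:coeff} this yields
\[
\|L^{>D}\|_2^2\to\sum_{2j>D}a_j\le2K\,2^{-D/2}\quad\text{for every }D .
\]
Lemma \ref{le:01} applies, and $1-\gamma(\cA)\le\gamma(L=0)\to0$.
\end{proof}

\end{document}
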